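\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{propo}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\MM}{\mathbb M}
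\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uc}{\underline c}

\title[Sums of ZK solitary waves are stable unless they collide]{Sums of solitary waves of the Zakharov--Kuznetsov equation are asymptotically stable unless they collide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the Zakharov--Kuznetsov equation in dimensions two and three that start close to a sum of $N$ distant solitary waves. The speeds are arbitrary, possibly equal, and the waves need not be ordered. We prove orbital stability for as long as no two centers come within a fixed distance, and asymptotic stability if this never happens. No constant depends on the differences between the speeds. We deduce stability theorems for unordered sums, and for two ordered waves with no relation between their distance and their speed gap $\sigma$. Finally, we show that collisions do occur: two identical waves placed side by side always collide, and the admissible size $O(\sigma)$ of a general perturbation of an ordered sum is optimal.
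\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zakharov--Kuznetsov equation}
The Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x(\Delta u+u^2)=0,\qquad \bx=(x,\by)\in\R\times\R^{d-1},
\end{equation}
describes ion-acoustic waves in a magnetized plasma \cite{ZK}. Throughout, $d=2$ or $d=3$. The Cauchy problem is globally well posed in $H^1(\R^d)$, by Faminskii \cite{Fam} for $d=2$ and by Herr and Kinoshita \cite{HK} for $d=3$. The flow is continuous on $H^1$, preserves $H^\infty$ \cite{Fam,MP}, and conserves
\[
M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12|\nabla u|^2-\frac13u^3\Big).
\]

\subsection{Solitary waves}
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^2$ in $H^1$, and $Q_c=cQ(\sqrt c\,\cdot)$. For $c>0$, the solitary wave $Q_c(x-ct,\by)$ solves \eqref{ZK}. It is orbitally stable by de Bouard \cite{deB}. Its asymptotic stability is due to C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS} for $d=2$, and to Farah, Holmer, Roudenko and Yang \cite{FHRY} for $d=3$. Both proofs rest on a linear Liouville theorem in which a spectral condition is checked numerically (see also \cite{HR}). We use these two Liouville theorems, recalled in Theorem \ref{th:liouville}, and no other numerical input.

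\subsection{Finite sums of solitary waves}
The stability theory of sums of solitary waves goes back to Martel, Merle and Tsai \cite{MMT}, for the subcritical gKdV equations. For ZK with $d=2$, \cite[Theorem 1.7]{CMPS} gives the orbital stability of sums with distinct speeds whose free trajectories stay apart, with constants depending on the speeds and positions. Pure multi-solitary waves with distinct speeds were constructed by Valet \cite{Va}.

The closest result to ours is that of Pilod and Valet \cite[Theorem 1.1]{PV}. For two waves with speed gap $\sigma=c_1^0-c_2^0>0$, they prove orbital stability, and asymptotic stability in $\{x>\uc t/100\}$, where $\uc$ is a lower bound for the speeds. Their assumptions are that the faster wave is ahead and that
\begin{equation}\label{PVhyp}
z_1^0-z_2^0>K|\ln\sigma|,\qquad \alpha<k\sigma,
\end{equation}
where $z_i^0$ is the abscissa of the $i$-th wave and $\alpha$ is the $H^1$ size of the perturbation. They note that the same holds for $N$ ordered waves. In \cite{PV2} they describe the collision of two nearly equal and nearly aligned waves.

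One would like thresholds that do not depend on $\sigma$. We show that such a statement is false. We also show that it becomes true, without any ordering, once a single event is excluded: that two centers come close to each other.

Fix $N\ge2$ and $0<\uc<\bar c$. For $c_i^0\in[\uc,\bar c]$ and $\bz_i^0=(z_i^0,\omega_i^0)\in\R\times\R^{d-1}$, let $u$ be the solution of \eqref{ZK} with
\[
u(0)=\sum_{i=1}^NR_i^0+\epsilon_0,\qquad R_i^0=Q_{c_i^0}(\cdot-\bz_i^0),
\]
and set
\[
\alpha=\|\epsilon_0\|_{H^1},\qquad \tilde\alpha=\alpha^2+\sum_i\Big|\int\epsilon_0R_i^0\Big|.
\]
For small $\alpha$ we have $\tilde\alpha\lesssim\alpha$, and $\tilde\alpha=\alpha^2$ when $\epsilon_0$ is orthogonal to the $R_i^0$.

\begin{theo}\label{th:main}
There exist positive constants $\alpha^\star,Z^\star,\theta,A$, depending only on $N,\uc,\bar c$, with the following property. Let $\alpha\le\alpha^\star$, $Z\ge Z^\star$ and $|\bz_i^0-\bz_j^0|\ge Z+1$ for $i\ne j$. Put $\delta=\alpha+e^{-\theta Z}$. Then there exist $t^\star\in(0,+\infty]$ and $C^1$ functions $\bz_i=(z_i,\omega_i)$, $c_i$ on $[0,t^\star]\cap\R$, with $|\bz_i(0)-\bz_i^0|\le A\alpha$, such that
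\[
\min_{i\ne j}|\bz_i(t)-\bz_j(t)|>Z\ \text{ for }t<t^\star,\qquad
\min_{i\ne j}|\bz_i(t^\star)-\bz_j(t^\star)|=Z\ \text{ if }t^\star<\infty,
\]
and $\epsilon(t)=u(t)-\sum_iQ_{c_i(t)}(\cdot-\bz_i(t))$ satisfies the following.
\begin{itemize}
\item[(i)] (Orbital stability) On $[0,t^\star]\cap\R$,
\[
\|\epsilon\|_{H^1}+|\dot\bz_i-c_i\be_1|\le A\delta,\qquad
|c_i-c_i^0|\le A(\tilde\alpha+\delta^2),\qquad
\int_0^{t^\star}|\dot\bz_i-c_i\be_1|^2\,dt\le A\delta^2 .
\]
\item[(ii)] (Asymptotic stability) If $t^\star=\infty$, there exist $c_i^+>0$ such that, as $t\to+\infty$,
\[
|\bz_i-\bz_j|\to\infty\quad(i\neq j),\qquad c_i\to c_i^+,\qquad \dot\bz_i\to c_i^+\be_1,
\]
and $\|\epsilon(t)\|_{H^1(x>\beta t)}\to0$ for every $\beta\ge A\delta^{4/(4-d)}$.
\end{itemize}
\end{theo}

We say that a \emph{collision} occurs if $t^\star<\infty$. The next result rules it out from the initial data.

\begin{theo}\label{th:nocoll}
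There exists $k=k(N,\uc,\bar c)>0$ such that, in Theorem \ref{th:main}, $t^\star=\infty$ in each of the following cases.
\begin{itemize}
\item[(a)] (Unordered sums) We have $\tilde\alpha+e^{-2\theta Z}\le k\min_{i\ne j}|c_i^0-c_j^0|$, and whenever $c_i^0>c_j^0$,
\[
(z_i^0-z_j^0)_++|\omega_i^0-\omega_j^0|\ge4Z+k^{-1}\delta\sqrt{t_{ij}},\qquad
\text{where }\ t_{ij}=\frac{(z_j^0-z_i^0)_+}{c_i^0-c_j^0}.
\]
For such pairs, $z_i(t)-z_j(t)\ge z_i^0-z_j^0-1+\frac34(c_i^0-c_j^0)t$.
\item[(b)] (Two ordered waves) We have $N=2$, $\sigma=c_1^0-c_2^0\ge0$, $z_1^0-z_2^0\ge2Z$, and
\[
\tilde\alpha\le k\big(\sigma+e^{-2\sqrt{\bar c}\,|\bz_1^0-\bz_2^0|}\big).
\]
Then $z_1(t)-z_2(t)\ge z_1^0-z_2^0-A+\frac12\sigma t$ and $c_1^+>c_2^+$. Moreover, \textup{(i)} and \textup{(ii)} hold with $\delta=\alpha+e^{-\frac15\sqrt{\uc}(z_1^0-z_2^0)}$.
\end{itemize}
\end{theo}

The last result shows that collisions occur and that they destroy orbital stability. By scaling, we state it near the speed $1$.

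\begin{theo}\label{th:coll}
There exist $\delta_0,\sigma_0,Z_1,A>0$ such that, for each of the initial data below, there is a time $t>0$ at which
\begin{equation}\label{exit}
\inf\big\{\|u(t)-Q_{c_1}(\cdot-\mathbf a_1)-Q_{c_2}(\cdot-\mathbf a_2)\|_{H^1}\ :\ c_i\in[\tfrac12,2],\ \mathbf a_i\in\R^d\big\}\ge\delta_0 .
\end{equation}
\begin{itemize}
\item[(i)] $u(0)=Q(x,\by-\omega)+Q(x,\by+\omega)$, for any $|\omega|\ge Z_1$.
\item[(ii)] For any $\sigma\in(0,\sigma_0)$ and any $Z>0$, a suitable $u(0)$ satisfying
\[
\|u(0)-Q_{1+\sigma/2}(\cdot-\bz_1^0)-Q_{1-\sigma/2}(\cdot-\bz_2^0)\|_{H^1}\le A\sigma
\]
for some $\bz_1^0,\bz_2^0$ with $z_1^0-z_2^0=Z$.
\end{itemize}
\end{theo}

\begin{rema}
Theorem \ref{th:nocoll}(b) contains the theorem of \cite{PV}.\footnote{The bound on $|c_i(t)-c_i^0|$ stated there has to be read with an additional exponentially small term, since the waves act on each other even when $\alpha=0$.} It removes the first condition in \eqref{PVhyp}, and it allows equal speeds. It replaces the second condition by $\tilde\alpha\le k\sigma$, which allows perturbations of size $\sqrt\sigma$ orthogonal to the waves. Case (a) with all $t_{ij}=0$ contains the $N$-wave version of \cite{PV}. In general, case (a) lets the waves overtake each other.
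\end{rema}

\begin{rema}
By Theorem \ref{th:coll}(ii), the conditions $\alpha<k\sigma$ and $\tilde\alpha\le k\sigma$ are optimal up to the value of $k$, however large the initial distance. Theorem \ref{th:coll}(i) proves the first stage of the merging of twin waves observed numerically by Klein, Roudenko and Stoilov \cite{KRS2,KRS3}.
\end{rema}

\begin{rema}
We do not describe the solution after $t^\star$. We do not claim that $\theta$, or the margin $\delta\sqrt{t_{ij}}$, is optimal. For $N\ge3$, case (a) still requires $Z\gtrsim|\ln\sigma|$, where $\sigma$ is the smallest speed gap, and we do not decide whether this is needed to prevent collisions. Theorem \ref{th:main} has no such restriction.
\end{rema}

\subsection{Outline of the proof}
The monotonicity argument of \cite{MMT,PV} needs the waves to be ordered and their interaction $q(t)$ to be integrable in time. Here neither holds a priori. We prove instead that $q^2$, and the square of a local norm of the error, are integrable up to the first collision. There are three steps.

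First, a weighted $L^2$ estimate bounds the error near each wave by the interaction. It combines the Kato smoothing effect with decay in exponentially weighted spaces, in the spirit of Pego and Weinstein \cite{PW}. We derive this decay from the Liouville theorems. The weight increases by a large factor across each wave, so the radiation arriving from the right is controlled with a gain.

Second, the waves repel each other in the $x$ direction, as for gKdV \cite{Miz,MM}. We exploit this through a Morawetz-type functional, as is customary in $N$-body scattering (see for instance \cite{Gr}). It controls the drift of the speeds. It also shows that only pairs with nearly the same abscissa and speed can interact for long.

Third, such pairs attract each other in the transverse direction, following a first order law. Hence a suitably weighted interaction energy increases at a rate $q^2$, up to the incoming radiation. The gain from the first step closes the estimate. All logarithmic losses are absorbed by a length scale $\lambda(t)$ that varies slowly in time.

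Two devices are taken from \cite{PV2}: the corrector $(c-\Delta)^{-1}(2R_iR_j)$, and the use of truncated primitives of $\nabla_\by Q$ to refine the transverse modulation equation. Longitudinal versions of the latter appear in \cite{MM,Je}.

Section \ref{S2} sets up the decomposition. Sections \ref{S3} and \ref{S4} prove Theorem \ref{th:main}. Theorem \ref{th:nocoll} is proved in Section \ref{S5}, and Theorem \ref{th:coll} in Section \ref{S6}, by an energy inequality and a shooting argument. Two technical proofs are given in the appendices.

\subsection{Notation}
The positive constants $C$ (large) and $\kappa$ (small), and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $N,\uc,\bar c$, unless a subscript says otherwise. We write $\la f,g\ra=\int f\bar g$, $\la x\ra=(1+|x|^2)^{1/2}$, $x_+=\max(x,0)$ and $\be_1=(1,0)$. The symbol $\partial^n$ stands for any spatial derivative of a fixed order $n\ge0$. Finally,
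\[
\Lambda Q_c=\partial_cQ_c,\qquad m(c)=\tfrac12\int Q_c^2,\qquad L_c=-\Delta+c-2Q_c,\qquad L=L_1 .
\]

\section{Decomposition and properties of a solution close to a sum of solitary waves}\label{S2}

\subsection{Properties of the linearized operator}
We use the following classical facts \cite{GNN,Kw,We}, see also \cite[Sections 1.2 and 2.1]{PV}. The function $Q$ is smooth and has negative radial derivative away from the origin. The function $|\bx|^{(d-1)/2}e^{|\bx|}Q$ has a positive limit at infinity, and $|\partial^nQ|\lesssim Q$. Moreover $\ker L=\operatorname{span}\nabla Q$, $L\Lambda Q=-Q$, $m'(c)=\la\Lambda Q_c,Q_c\ra>0$, and
\begin{equation}\label{coer}
\la Lf,f\ra\gtrsim\|f\|_{H^1}^2\quad\text{if }\la f,Q\ra=0\text{ and }\la f,\nabla Q\ra=0 .
\end{equation}
Let $\cZ_c=\operatorname{span}(\Lambda Q_c,\nabla Q_c)$ and $\cZ=\cZ_1$.

\begin{theo}[Linear Liouville property]\label{th:liouville}
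\textup{(i)} \cite[Theorem 1.3]{CMPS} Let $d=2$, and let $w\in C(\R:H^1)$ solve $\partial_tw=\partial_xLw$. If $\int w^2dy\le Ce^{-b|x|}$ for some $C,b>0$ and all $(t,x)$, then $w$ is a constant combination of $\partial_xQ$ and $\partial_yQ$.

\textup{(ii)} \cite[Lemma 2.14]{FHRY} Let $d=3$, and let $w$ satisfy $\partial_tw-\partial_xLw\in\cZ$, $\la w,Q^2\ra=0$ and $\la w,\nabla Q\ra=0$ for all $t\in\R$. If $\la x\ra^{1/2}w\in L^\infty(\R:H^2)$, then $w=0$.
\end{theo}

The following quantitative consequence is proved in Appendix \ref{A}.

\begin{propo}\label{pr:lin}
Let $c\in[\uc,\bar c]$, $a=\sqrt c/100$ and $\|w\|_s=\|e^{ax}w\|_{H^s}$. There is a quadratic form $\cB_c$, with $0\le\cB_c(w)\lesssim\|w\|_0^2$, such that the following holds. If $e^{ax}w\in C^1_tH^\infty$ and $\partial_tw-\partial_xL_cw-g\in\cZ_c$ at each time, then
\[
\frac d{dt}\cB_c(w)+\|w\|_1^2\le C\big(\|g\|_{-1}^2+|\la w,Q_c\ra|^2+|\la w,\nabla Q_c\ra|^2\big).
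\]
\end{propo}

\subsection{Modulation and interactions}
Given parameters $(\bz_i,c_i)$, we set
\begin{gather*}
R_i=Q_{c_i}(\cdot-\bz_i),\qquad \Lambda R_i=(\Lambda Q_{c_i})(\cdot-\bz_i),\qquad R=\sum_iR_i,\qquad s_i=|\bx-\bz_i|,\\
\bz_{ij}=\bz_i-\bz_j=(z_{ij},\omega_{ij}),\qquad r_{ij}=|\bz_{ij}|,\qquad \mu_{ij}=c_i-c_j,\qquad c_{ij}=\tfrac12(c_i+c_j).
\end{gather*}

\begin{lemm}\label{le:mod}
Let $v$ be at small $H^1$ distance $\varepsilon$ from a sum of solitary waves with speeds in $[\uc/2,2\bar c]$ and sufficiently distant centers. In a fixed neighbourhood of the parameters of this sum, there is a unique choice of $(\bz_i,c_i)$ such that $\epsilon=v-R$ satisfies
\begin{equation}\label{orth}
\la\epsilon,R_i\ra=0,\qquad\la\epsilon,\nabla R_i\ra=0\qquad(1\le i\le N).
\end{equation}
These parameters differ from the given ones by $O(\varepsilon)$, and $\|\epsilon\|_{H^1}\lesssim\varepsilon$. They depend continuously on $v$ and are $C^1$ in time along a solution of \eqref{ZK}.
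\end{lemm}

This is the usual application of the implicit function theorem, as in \cite[Proposition 2.2]{PV}. The proof only needs the Jacobian to be close to an invertible diagonal matrix, which holds when the $r_{ij}$ are large.

In the rest of this section and in Section \ref{S3}, $I=[t_1,t_2]$ is an interval on which $u=R+\epsilon$ with \eqref{orth} and
\begin{equation}\label{H}
\min_{i\ne j}r_{ij}\ge Z_0,\qquad\|\epsilon\|_{H^1}+\sum_i|c_i-c_i^0|\le Z_0^{-1}.
\end{equation}
Here $Z_0$ is a large constant, chosen last. We write $o(1)$ for a quantity that tends to $0$ as $Z_0\to\infty$, uniformly in $u$, $I$, $t$ and the $c_i^0$, while the auxiliary constants $K,D,B$ of Section \ref{S3} are kept fixed. We compute with $H^\infty$ solutions. The estimates that we finally use involve, after integration in time, only quantities that are continuous on $C(I:H^1)$. They therefore extend to $H^1$ solutions.

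The size of the interactions is measured by
\[
q_{ij}=r_{ij}^{-\frac{d-1}2}e^{-\sqrt{\min(c_i,c_j)}\,r_{ij}},\qquad q_i=\sum_{j\ne i}q_{ij},\qquad q=\sum_{i<j}q_{ij},\qquad\tilde q=q|\ln q|^{100}.
\]
Since $r_{ij}\approx|\ln q_{ij}|$, we have $r_{ij}^Cq_{ij}\lesssim\tilde q$ for all the powers $C$ met below. Define
\[
G=2\sum_{i<j}R_iR_j,\qquad H_{ij}=(c_{ij}-\Delta)^{-1}(2R_iR_j),\qquad H=\sum_{i<j}H_{ij}.
\]
The integral $v_{ij}=\int R_i^2R_j$ is a function of $r_{ij},c_i,c_j$. Let
\[
V_{ij}=\tfrac12(v_{ij}+v_{ji}),\qquad V=\sum_{i<j}V_{ij},\qquad f_{ij}=-\partial_rV_{ij},\qquad
\bF_i=(F_i,F_i^\perp)=\sum_{j\ne i}f_{ij}\frac{\bz_{ij}}{r_{ij}} .
\]
The next lemma is proved in Appendix \ref{B}.

\begin{lemm}\label{le:int}
\textup{(i)} We have
\[
|\partial^n(R_iR_j)|+|\partial^nH_{ij}|\lesssim\Gamma_{ij}:=q_{ij}\,e^{-\kappa(s_i+s_j-r_{ij})}\big(\la s_i\ra^{-1/2}+\la s_j\ra^{-1/2}\big).
\]
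Derivatives in $\bz_i,\bz_j$ obey the same bound. A derivative in $c_i$ or $c_j$ costs a factor $r_{ij}$.

\textup{(ii)} We have $\partial_rv_{ij}\le0$, $V_{ij}\approx f_{ij}\approx q_{ij}$, and
\begin{equation}\label{force}
\int\nabla(R_i^2)R_j=-\partial_rv_{ij}\frac{\bz_{ij}}{r_{ij}}=f_{ij}\frac{\bz_{ij}}{r_{ij}}+O(r_{ij}^Cq_{ij}|\mu_{ij}|).
\end{equation}
\end{lemm}

We will often use the following consequences of the definition of $\Gamma_{ij}$, for $b>0$, $1\le p\le\infty$ and $l\ne i,j$:
\begin{equation}\label{Gam}
\Gamma_{ij}\lesssim\min\big(q_{ij},e^{-\kappa(s_i+s_j)}\big),\qquad
\|\la s_i\ra^n\Gamma_{ij}^b\|_{L^p}\lesssim r_{ij}^{n+3}q_{ij}^b,\qquad
e^{-\kappa s_l}\Gamma_{ij}=o(q_{ij}).
\end{equation}

\subsection{Equation of the refined error}
Let $U=R+H$ and $\eta=u-U=\epsilon-H$. Put $\bn_i=\dot\bz_i-c_i\be_1$, $a_i=\sqrt{c_i^0}/100$, and
\begin{gather*}
\|\eta\|_{(i)}^2=\int(\eta^2+|\nabla\eta|^2)e^{-12a_is_i},\qquad
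\cN=\sum_i\int\frac{\eta^2+|\nabla\eta|^2}{\la x-z_i\ra^2},\\
\cD=\cN+q^2+\sum_{i<j}q_{ij}^{3/2}\mu_{ij}^2,\qquad
\cM_i=(\partial_t+c_i\partial_x)R_i=\dot c_i\Lambda R_i-\bn_i\cdot\nabla R_i .
\end{gather*}

\begin{lemm}\label{le:eq}
We have
\begin{gather}
|\dot c_i|+|\bn_i|\lesssim\|\eta\|_{(i)}+q_i+o(\cD^{1/2})\lesssim\cD^{1/2},\label{modeq}\\
m'(c_i)\dot c_i=\la G,\partial_xR_i\ra+O(\cD+\tilde q\,\cD^{1/2}).\label{cdot}
\end{gather}
Moreover,
\begin{equation}\label{eta}
\partial_t\eta+\partial_x(\Delta\eta+2U\eta+\eta^2)=-\cE,\qquad\cE=\sum_i\cE_i+\sum_{i<j}\cE_{ij},\qquad\cE_i=\cM_i+2\partial_x(R_iH),
\end{equation}
where
\begin{equation}\label{Ebd}
|\partial^n\cE_i|\lesssim e^{-50a_is_i}\big(\|\eta\|_{(i)}+q_i+o(\cD^{1/2})\big),\qquad
\|\la s_i\ra\cE_{ij}\|_{H^2}\lesssim q^{1/5}\cD^{1/2}.
\end{equation}
\end{lemm}

\begin{proof}
The function $\epsilon$ solves
\begin{equation}\label{eps}
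\partial_t\epsilon+\partial_x(\Delta\epsilon+2R\epsilon+\epsilon^2+G)=-\sum_j\cM_j .
\end{equation}
Differentiating \eqref{orth} gives a linear system for $(\dot c_i,\bn_i)$. Its matrix is an invertible diagonal matrix plus $o(1)$. By \eqref{Gam}, the right-hand sides of index $i$ are $O(\|\eta\|_{(i)}+q_i)+o(q)$. This proves \eqref{modeq}. Since $(\Delta-c_i+2R_i)\partial_xR_i=0$, the derivative of $\la\epsilon,R_i\ra=0$ reads
\[
m'(c_i)\dot c_i=\la G+\epsilon^2,\partial_xR_i\ra+\la\epsilon,\cM_i\ra+\sum_{j\ne i}\big(2\la R_j\epsilon,\partial_xR_i\ra-\la\cM_j,R_i\ra\big),
\]
and \eqref{cdot} follows from \eqref{Gam} and \eqref{modeq}.

The identity \eqref{eta} holds with $\cE=\partial_tU+\partial_x(\Delta U+U^2)$. Expanding, we find
\[
\cE_{ij}=(\partial_t+c_{ij}\partial_x)H_{ij}+\partial_x(H_{ij}H).
\]
By Lemma \ref{le:int}, $|\partial^n\cE_{ij}|\lesssim r_{ij}\Gamma_{ij}(|\mu_{ij}|+\cD^{1/2})$. As $q_{ij}^{3/4}|\mu_{ij}|\le\cD^{1/2}$, we obtain \eqref{Ebd}.
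\end{proof}

We record two more facts. Over a unit of time, $r_{ij}$ changes by $O(1)$ and $c_i$ by $o(1)$. Therefore
\begin{equation}\label{unit}
q(t)\gtrsim q(s)^{11/10}\qquad\text{if }|t-s|\le1 .
\end{equation}
Next, for the data of Theorem \ref{th:main}, expanding $\la\epsilon(0),R_i(0)\ra=0$ gives
\[
m'(c_i^0)(c_i(0)-c_i^0)=\la\epsilon_0,R_i^0\ra+O(\alpha^2+\alpha q(0)^{3/4}).
\]
Hence
\begin{equation}\label{init}
|c_i(0)-c_i^0|\lesssim\tilde\alpha+q(0)^{3/2},\qquad\|\eta(0)\|_{H^1}^2\lesssim\alpha^2+q(0)^{3/2}.
\end{equation}

\section{Orbital stability}\label{S3}

\subsection{Bootstrap setting and proof of Theorem \ref{th:main}(i)}
The theorem follows from an a priori estimate.

\begin{propo}\label{pr:key}
If $Z_0$ is large enough and \eqref{H} holds on $I=[t_1,t_2]$, then, with $\bar q=\max_Iq$,
\begin{gather}
\sup_I\|\eta\|_{L^2}^2+\int_I\cD\lesssim\|\eta(t_1)\|_{L^2}^2+\bar q^{1/500},\label{key1}\\
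\sup_I|c_i-c_i(t_1)|\lesssim\int_I\cD+\bar q^{1/500}.\label{key2}
\end{gather}
\end{propo}

\begin{proof}[Proof of Theorem \ref{th:main}(i), assuming Proposition \ref{pr:key}]
Fix $Z_0$ as in the proposition. Let $[0,t]$ be an interval on which the decomposition exists, \eqref{H} holds and $r_{ij}\ge Z$. For a suitable $\theta>0$ we have $\bar q^{1/500}\le e^{-2\theta Z}$. By \eqref{init} and the proposition,
\[
\|\epsilon(t)\|_{L^2}^2+\int_0^t\cD+|c_i(t)-c_i(0)|\lesssim\delta^2 .
\]
Expanding the energy and using \eqref{orth}, we have
\begin{equation}\label{energy}
E(u)=\sum_iE(Q_{c_i})+\tfrac12\|\nabla\epsilon\|_{L^2}^2+O\big(\tilde q+\|\epsilon\|_{L^2}^2+\|\epsilon\|_{H^1}^3\big).
\end{equation}
Conservation of the energy then gives $\|\epsilon(t)\|_{H^1}\lesssim\delta$. Together with \eqref{modeq} and \eqref{init}, this yields the estimates of (i). For $\alpha^\star$ small and $Z^\star$ large, they strictly improve the second condition in \eqref{H}. By Lemma \ref{le:mod} and continuity, the decomposition and the estimates persist until the first time $t^\star$, if any, at which $\min r_{ij}=Z$.
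\end{proof}

The rest of this section proves Proposition \ref{pr:key}.

\subsection{A slowly varying scale}
For $t\in I$, let
\[
T(t)=\min_{s\in I}\big(q(s)^{-12}+|t-s|\big),\qquad\lambda=T^{1/1200}.
\]
The function $T$ is $1$-Lipschitz and $\bar q^{-12}\le T\le q^{-12}$. Thus
\begin{equation}\label{lam}
\bar q^{-1/100}\le\lambda\le q^{-1/100},\qquad|\dot\lambda|\le\lambda/T .
\end{equation}
Define
\[
\cG=\frac1\lambda\sum_{i<j}\Big(\frac{\mu_{ij}^2}{\la z_{ij}/\lambda\ra^2}+q_{ij}\frac{z_{ij}^2}{r_{ij}^2}\Big),\qquad
\cR=\cD+T^{-5/4}+\lambda^{-1/5}\cG .
\]
Note that $\cR\lesssim1$.

\begin{lemm}\label{le:scale}
We have
\begin{gather}
\int_IT^{-5/4}\lesssim\bar q^{1/2}\Big(1+\int_Iq^2\Big),\qquad\tilde q\lesssim\lambda^{1/10}\cR^{1/2},\label{sc1}\\
|\mu_{ij}|+|\dot z_{ij}|\lesssim\lambda^{3/5}\la z_{ij}/\lambda\ra\cR^{1/2},\qquad q_{ij}^{1/2}|z_{ij}|\lesssim\lambda^{3/5}r_{ij}\cR^{1/2},\label{sc2}\\
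r_{ij}^Cq_{ij}\big(|z_{ij}|+|\mu_{ij}|\big)\lesssim q^{2/5}\cR^{1/2},\qquad q_{ij}|z_{ij}||\dot z_{ij}|\lesssim q^{1/3}\cR.\label{sc3}
\end{gather}
\end{lemm}

\begin{proof}
The first estimate is clear if $|I|\le1$. Otherwise, split $I$ into intervals $I_n$ with lengths in $[\frac12,1]$, and let $\bar q_n=\max_{I_n}q$. Then
\[
T(t)^{-5/4}\le\sum_n\big(\bar q_n^{-12}+\operatorname{dist}(t,I_n)\big)^{-5/4},
\]
so $\int_IT^{-5/4}\lesssim\sum_n\bar q_n^3$. By \eqref{unit}, $\bar q_n^3\lesssim\bar q^{1/2}\int_{I_n}q^2$.

If $q\ge T^{-2}$, then $\tilde q\lesssim\lambda^{1/10}q$. If $q<T^{-2}$, then $\tilde q\lesssim T^{-1}$. This proves \eqref{sc1}. The bounds \eqref{sc2} follow from $\cG\le\lambda^{1/5}\cR$ and \eqref{modeq}. With \eqref{lam}, they imply \eqref{sc3}.
\end{proof}

\subsection{Weighted mass of the error}
Let $\phi=\frac\pi2+\arctan$. For a constant $B\ge0$, put
\[
Y(t,x)=\exp\Big(B\sum_j\phi\Big(\frac{x-z_j}\lambda\Big)\Big),\qquad Y_i=Y(t,z_i),\qquad
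\cJ_i=\frac1\lambda\int_{\lambda<x-z_i<2\lambda}\eta^2 .
\]
The quantity $\cJ_i$ measures the radiation about to reach the $i$-th wave. We have $1\le Y\le C_B$.

\begin{lemm}\label{le:mass}
There is a Lipschitz function $\cF$ on $I$, with $\|\eta\|_{L^2}^2\le\cF\le C_B\|\eta\|_{L^2}^2$, such that
\[
\dot\cF+\kappa\Big(\cN+B\sum_iY_i\cJ_i\Big)\le C\sum_iY_iq_i^2+o(\cR),
\]
where $\kappa$ and $C$ do not depend on $B$. If $B=0$, the term $o(\cR)$ can be replaced by $o(\cD)$.
\end{lemm}

\begin{proof}
Let $K$ be a large constant. Until $K$ is fixed, at the end of the proof, the constants do not depend on $K$ or $B$, and $Z_0$ is large in terms of both. Set
\begin{gather*}
\Theta=Y\exp\Big(K^2\sum_j\phi\Big(\frac{x-z_j}{K^3}\Big)\Big),\qquad\Theta_i=\Theta(t,z_i),\qquad\chi_i=e^{-\la\bx-\bz_i\ra/K^3},\\
\rho_i=\big(1+K^{-1}e^{4a_i(x-z_i)}\big)^{-1},\qquad P_i=e^{4a_i(x-z_i)}\rho_i,\\
W=\Theta\Big(1+\sum_iP_i\chi_i^2\Big),\qquad
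\Omega=\Theta_x\Big(1+\sum_iP_i\chi_i^2\Big)+\Theta\sum_iP_i'\chi_i^2,
\end{gather*}
where primes denote $x$-derivatives. Let $\cD_\Omega=\int(\eta^2+|\nabla\eta|^2)\Omega$.

\smallskip\noindent\emph{First step: the weight.} We have $P_i\le K$, $P_i'=4a_ie^{4a_i(x-z_i)}\rho_i^2$, $|P_i''|\le4a_iP_i'$ and $|P_i'''|\le16a_i^2P_i'$. Also
\[
K^{-1}\Theta\chi_i^2\lesssim\Theta_x\lesssim K^{-1}\Theta,\qquad|\Theta_{xx}|+|\Theta_{xxx}|\lesssim K^{-1}\Theta_x .
\]
Hence, in the derivatives of $W$, any term in which $\chi_i$ is differentiated is $O(K^{-2}\Theta\chi_i^2)=O(\Omega/K)$. We obtain
\[
W_x=\big(1+O(K^{-1})\big)\Omega,\qquad\nabla_\by W=O(\Omega/K),\qquad
\partial_x\Delta W=\Theta\sum_iP_i'''\chi_i^2+O(\Omega/K).
\]
To estimate $W_t$, use \eqref{lam} and $|x-z_j|/T\le K^{-1}+K|x-z_j|^2T^{-2}$. This gives
\[
\partial_t\phi\Big(\frac{x-z_j}\lambda\Big)\le-\big(\dot z_j-K^{-1}\big)\partial_x\phi\Big(\frac{x-z_j}\lambda\Big)+K\lambda T^{-2}.
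\]
Since $\dot z_j=c_j^0+o(1)$ and $16a_j^2<c_j^0/100$, we find
\[
W_t+\partial_x\Delta W\le-\tfrac12\uc\,\Omega+o(T^{-5/4}),
\]
and the last term is absent if $B=0$. Finally, $|\nabla\Omega|\lesssim\Omega\lesssim W\lesssim\Theta_ie^{5a_is_i}$ for each $i$. For the last bound we used $P_j\chi_j^2\le o(1)e^{2s_i/K^3}$ for $j\ne i$.

\smallskip\noindent\emph{Second step: the Kato identity.} By \eqref{eta},
\begin{equation}\label{kato}
\begin{aligned}
\frac d{dt}\int\eta^2W={}&-\int(3\eta_x^2+|\nabla_\by\eta|^2)W_x-2\int\eta_x\nabla_\by\eta\cdot\nabla_\by W+\int\eta^2(W_t+\partial_x\Delta W)\\
&+\frac43\int\eta^3W_x+2\int\eta^2(UW_x-U_xW)-2\int\cE\eta W .
\end{aligned}
\end{equation}
The cubic term is $O(\|\eta\|_{L^2}\|\eta\sqrt\Omega\|_{L^4}^2)=o(\cD_\Omega)$. The terms containing $H$ or $\cE_{ij}$ are $o(\cD)$. Those containing $R_i$ or $\cE_i$ are estimated by \eqref{Ebd} and $W\lesssim\Theta_ie^{5a_is_i}$. Thus
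\begin{equation}\label{stepA}
\frac d{dt}\int\eta^2W+\kappa\cD_\Omega\le C\sum_i\Theta_i\big(\|\eta\|_{(i)}^2+q_i^2\big)+o(\cR).
\end{equation}

\smallskip\noindent\emph{Third step: local estimate.} Fix $i$, and let $c=c_i^0$, $\varrho=\rho_i\chi_i$ and $w_i=(\varrho\eta)(t,\cdot+\bz_i)$. We use the norms of Proposition \ref{pr:lin}. Since $e^{a_i(x-z_i)}\varrho\gtrsim e^{-6a_is_i}$ and $|\nabla\varrho|\lesssim\varrho$, we have $\|\eta\|_{(i)}\lesssim\|w_i\|_1$. By \eqref{eta}, $\partial_tw_i-\partial_xL_cw_i-g\in\cZ_c$, where $g$ is the sum of the following terms, written in the variable $\bx-\bz_i$. We bound each of them in the norm $\|\cdot\|_{-1}$.
\begin{itemize}
\item The terms $\varrho(\dot\bz_i-c\be_1)\cdot\nabla\eta$ and $-\varrho\,\partial_x\big((2Q_{c_i}-2Q_c+2H+\eta)\eta\big)$ are $o(\|w_i\|_1)$, because $H^1\subset L^4$.
\item The terms containing $R_j\eta$ or $\cE_j$ with $j\ne i$, or some $\cE_{jl}$, are $o(\cD^{1/2})$. Indeed $e^{a_i(x-z_i)}\varrho\le K\chi_i$ and $\chi_ie^{-\kappa s_j}=o(1)$.
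\item The term $2\varrho\,\partial_x(R_iH)$ is $O(q_i)+o(q)$.
\item The difference between $\varrho\cM_i$ and $\dot c_i\Lambda Q_c-\bn_i\cdot\nabla Q_c\in\cZ_c$ is $O\big(K^{-1}(|\dot c_i|+|\bn_i|)\big)$. This follows from $0\le1-\varrho\le K^{-1}e^{4a_is_i}+K^{-3}\la s_i\ra$.
\item The commutator $[\varrho,\partial_xL_c]\eta$ has order two in $\eta$, with coefficients $O\big((1-\rho_i+K^{-3})\varrho\big)$. For $x\le z_i$ we have $1-\rho_i\le K^{-1}$. For $x\ge z_i$ we have $(1-\rho_i)^2\le K^{-1/2}e^{2a_i(x-z_i)}$ and $\Theta\ge\Theta_i$. So the square of its norm is $O(K^{-2}\|w_i\|_1^2+K^{-1/2}\Theta_i^{-1}\cD_\Omega)$.
\end{itemize}
By \eqref{orth} and the bound on $1-\varrho$,
\[
|\la w_i,Q_c\ra|+|\la w_i,\nabla Q_c\ra|\lesssim q_i+o(q)+K^{-1}\|w_i\|_1 .
\]
Moreover $|\dot\Theta_i|\lesssim K^{-1}\Theta_i$. For $K$ large, Proposition \ref{pr:lin} and \eqref{modeq} give
\begin{equation}\label{stepB}
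\frac d{dt}\big(\Theta_i\cB_{c_i^0}(w_i)\big)+\kappa\Theta_i\|\eta\|_{(i)}^2\le C\Theta_iq_i^2+CK^{-1/2}\cD_\Omega+o(\cD).
\end{equation}

\smallskip\noindent\emph{Conclusion.} Let $\cF=\int\eta^2W+C_1\sum_i\Theta_i\cB_{c_i^0}(w_i)$. Choose $C_1$ so large that \eqref{stepB} absorbs the local norms in \eqref{stepA}. Then fix $K$ so large that $\cD_\Omega$ keeps a positive coefficient. For this $K$ we have $\Theta\approx Y$ and $\Omega\gtrsim Y_x+\sum_j\la x-z_j\ra^{-2}$. Finally, $Y_x\gtrsim BY_i/\lambda$ for $\lambda<x-z_i<2\lambda$.
\end{proof}

\subsection{Longitudinal dynamics}

\begin{lemm}\label{le:long}
We have $|\dot c_i|\lesssim\cR+q^{2/5}\cR^{1/2}$, and
\[
\int_I\cG\lesssim1+\int_I\cR,\qquad\sup_I|c_i-c_i(t_1)|\lesssim\bar q^{1/3}+\int_I\cR .
\]
\end{lemm}

\begin{proof}
Define corrected masses by
\[
m_i=\la u-\tfrac12U,U_i\ra,\qquad U_i=R_i+\tfrac12\sum_{j\ne i}H_{ij}.
\]
By \eqref{orth}, $m_i-m(c_i)$ is a linear combination of terms $\la R_i,R_j\ra$ with $j\ne i$, $\la H_{jl},R_p\ra$, $\la H_{jl},H_{pn}\ra$ and $\la\epsilon,H_{ij}\ra$. In particular $m_i=m(c_i)+O(\tilde q)$.

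\smallskip\noindent\emph{First step: equation of each mass.} We claim that
\begin{equation}\label{mlaw}
\Big|\frac d{dt}m(c_i)-F_i\Big|+|\dot m_i-F_i|\lesssim\cR+\lambda^{3/5}\tilde q\,\cR^{1/2}.
\end{equation}
We start from \eqref{cdot}. The terms $\int\partial_x(R_i^2)R_j$ in $\la G,\partial_xR_i\ra$ are handled by \eqref{force} and \eqref{sc2}. The remaining terms are $2\int R_jR_l\partial_xR_i$, with $i,j,l$ distinct. By parity in $x$, they vanish when $z_i=z_j=z_l$. By the mean value theorem, they are therefore $O\big((|z_{ij}|+|z_{il}|)\int R_iR_jR_l\big)$. Now $R_iR_jR_l\lesssim(\Gamma_{ij}\Gamma_{jl}\Gamma_{il})^{1/2}$, so
\[
|z_{ij}|\int R_iR_jR_l\lesssim q\,r_{ij}^3q_{ij}^{1/2}|z_{ij}| .
\]
This is $O(q^2)$ if $q_{ij}\le q^4$. Otherwise $r_{ij}\lesssim|\ln q|$, and it is $O(\lambda^{3/5}\tilde q\,\cR^{1/2})$ by \eqref{sc2}. This proves the bound on $\frac d{dt}m(c_i)$.

We next differentiate the correction terms. By \eqref{eps} and \eqref{Gam}, $\frac d{dt}\la\epsilon,H_{ij}\ra=O(\tilde q\,\cD^{1/2})$. The other terms have the form $\la g_j,g_p\ra$, where $g_j$ is $R_j$ or some $H_{jl}$. Their derivative is
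\[
\la(\partial_t+c_j\partial_x)g_j,g_p\ra+\la g_j,(\partial_t+c_p\partial_x)g_p\ra-\mu_{jp}\la\partial_xg_j,g_p\ra .
\]
This is $O(\lambda^{3/5}\tilde q\,\cR^{1/2})$ by \eqref{Gam}, \eqref{modeq}, \eqref{sc2} and $r_{jp}\le s_j+s_p$. So \eqref{mlaw} holds. With \eqref{sc3}, it gives
\begin{equation}\label{mcrude}
|\dot c_i|+|\dot m_i|\lesssim\cR+q^{2/5}\cR^{1/2}.
\end{equation}

\smallskip\noindent\emph{Second step: mass of a group.} At a given time, join $i$ and $j$ if $r_{ij}\le C_0\ln T$, and call the connected components \emph{groups}. We claim that, for $C_0$ large, every group $J$ satisfies
\begin{equation}\label{group}
\sum_{i\in J}F_i=O(T^{-2}),\qquad\sum_{i\in J}\dot m_i=O(\cR).
\end{equation}
The first bound holds because the internal forces cancel. For the second, keep the set $J$ fixed and let $U_J=\sum_{i\in J}R_i+\sum_{i<j;\,i,j\in J}H_{ij}$. The sum $\sum_{i\in J}m_i$ differs from $\la u-\frac12U_J,U_J\ra$ by terms whose integrands contain a factor $O(e^{-\kappa(s_j+s_l)})$ with $j\in J$, $l\notin J$. By \eqref{ZK} and \eqref{Gam}, their time derivatives are $O(T^{-2})$ if $C_0$ is large. With $v=u-U_J$ and $\cE_J=\partial_tU_J+\partial_x(\Delta U_J+U_J^2)$, equation \eqref{ZK} gives
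\[
\frac d{dt}\la u-\tfrac12U_J,U_J\ra=\la v,\cE_J\ra+\int v^2\partial_xU_J=\la\eta,\cE_J\ra+\int\eta^2\partial_xU_J+O(T^{-2}).
\]
The function $\cE_J$ has the same form as $\cE$ and obeys \eqref{Ebd}. The right-hand side is therefore $O(\cR)$.

\smallskip\noindent\emph{Third step: Morawetz estimate.} Let $\vartheta_i=\sum_l\arctan(z_{il}/\lambda)$ and
\[
\mathcal I=\sum_i\vartheta_im_i=\sum_{i<l}(m_i-m_l)\arctan(z_{il}/\lambda)=O(1).
\]
Within a group, $|\vartheta_i-\vartheta_j|\lesssim\lambda^{-1}\ln T$. By \eqref{mlaw}, \eqref{group} and \eqref{sc1},
\[
\Big|\sum_i\vartheta_i(\dot m_i-F_i)\Big|\lesssim\cR+\lambda^{-2/5}(\ln T)\,\tilde q\,\cR^{1/2}\lesssim\cR .
\]
Every term of $\vartheta_i-\vartheta_j$ has the sign of $z_{ij}$. Keeping only the term $l=j$, we get
\[
\sum_i\vartheta_iF_i=\sum_{i<j}f_{ij}\frac{z_{ij}}{r_{ij}}(\vartheta_i-\vartheta_j)
\ge\sum_{i<j}f_{ij}\frac{z_{ij}}{r_{ij}}\arctan\frac{z_{ij}}\lambda\gtrsim\frac1\lambda\sum_{i<j}q_{ij}\frac{z_{ij}^2}{r_{ij}^2}.
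\]
Finally, since $m'>0$,
\[
\sum_i\dot\vartheta_im_i=\sum_{i<l}\frac{(m_i-m_l)(\dot z_{il}-z_{il}\dot\lambda/\lambda)}{\lambda\la z_{il}/\lambda\ra^2}
\ge\sum_{i<l}\frac{\kappa\mu_{il}^2-C(\tilde q^2+\cD+z_{il}^2T^{-2})}{\lambda\la z_{il}/\lambda\ra^2}.
\]
The negative part is $O(\lambda^{-1}\tilde q^2+\cD+\lambda T^{-2})=O(\cR)$. Thus $\dot{\mathcal I}\ge\kappa\cG-C\cR$, which gives the bound on $\int_I\cG$.

\smallskip\noindent\emph{Fourth step: drift of the speeds.} Let $\Sigma=\{m_j(t_1)\}_j$, and let $\Psi$ be the function $\operatorname{dist}(\cdot,\Sigma)$ mollified at scale $\bar q^{1/3}$. Then $|\Psi'|\le1$ and $|\Psi''|\lesssim\bar q^{-1/3}$. If $i,j$ are in the same group, then $|m_i-m_j|\lesssim\lambda^{3/5}\cR^{1/2}$ by \eqref{sc1} and \eqref{sc2}. Summing group by group and using \eqref{mcrude} and \eqref{group}, we obtain
\[
\Big|\frac d{dt}\sum_i\Psi(m_i)\Big|\lesssim\cR+\bar q^{-1/3}\lambda^{3/5}q^{2/5}\cR\lesssim\cR .
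\]
So each $m_i(t)$ stays within $\varepsilon=C(\bar q^{1/3}+\int_I\cR)$ of $\Sigma$. The components of the $\varepsilon$-neighbourhood of $\Sigma$ have length at most $2N\varepsilon$, and $m_i$ is continuous. Hence $|m_i(t)-m_i(t_1)|\le2N\varepsilon$.
\end{proof}

\subsection{Transverse dynamics}

\begin{lemm}\label{le:trans}
There is a Lipschitz function $\cV$ on $I$, with $|\cV|\le C_Bq^{1/2}$, such that
\[
\dot\cV\ge\kappa\sum_iY_iq_i^2-C\sum_iY_i\cJ_i-o(\cR),
\]
where $\kappa$ and $C$ do not depend on $B$.
\end{lemm}

\begin{proof}
\emph{First step: the transverse law.} Let $\varphi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
\Phi_i=\varphi\Big(\frac{x-z_i}\lambda\Big)\int_{-\infty}^x\nabla_\by R_i\,dx',\qquad\cK_i=\int\eta\,\Phi_i,\qquad\MM_{il}=\int\Phi_i\otimes\nabla_\by R_l .
\]
The function $\Phi_i$ and its derivatives are $O(e^{-\kappa|\by-\omega_i|-\kappa(z_i-x)_+})$ and vanish for $x\ge z_i+2\lambda$. Therefore $|\cK_i|\lesssim\min(\lambda^{1/2},\lambda^{3/2}\cD^{1/2})$, and
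\begin{equation}\label{Mat}
\MM_{ii}=\gamma(c_i)\,\mathrm{Id}+o(1),\qquad|\MM_{il}|\lesssim e^{-\kappa|\omega_{il}|-\kappa(z_{il})_+},\qquad|\dot\MM_{il}|\lesssim\lambda\cR^{1/2},
\end{equation}
where $\gamma(c)=\frac12\int\big(\int\partial_{y_1}Q_c\,dx\big)^2d\by>0$. For the last bound, note that $\MM_{il}$ is a function of $(\bz_{il},c_i,c_l,\lambda)$ with partial derivatives $O(\la z_{il}/\lambda\ra^{-1})$, and use \eqref{sc2}. We claim that
\begin{equation}\label{tlaw}
\sum_l\MM_{il}\dot\omega_l=-F_i^\perp+\dot\cK_i+O(\cJ_i^{1/2})+o(\cR^{1/2})+O(\lambda^2\cR).
\end{equation}
By \eqref{eta},
\[
\dot\cK_i=\la\Delta\eta-c_i\eta+2U\eta+\eta^2,\partial_x\Phi_i\ra+\la\eta,(\partial_t+c_i\partial_x)\Phi_i\ra-\la\cE,\Phi_i\ra .
\]
The second bracket and the term $\eta^2$ contribute $O(\lambda^2\cR)$, by \eqref{modeq} and \eqref{lam}. We split $\partial_x\Phi_i$ into three parts: $\nabla_\by R_i$, the exponentially small function $(\varphi-1)\nabla_\by R_i$, and a function that is $O(\lambda^{-1}e^{-\kappa|\by-\omega_i|})$ with its derivatives and supported in $\lambda\le x-z_i\le2\lambda$. Since $(\Delta-c_i+2R_i)\nabla_\by R_i=0$, the linear terms in the first bracket contribute $O(\cJ_i^{1/2})+o(\cD^{1/2})$.

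It remains to compute $\la\cE,\Phi_i\ra$. The terms $\cE_{jl}$ give $O(\lambda^{1/2}q^{1/5}\cD^{1/2})=o(\cR^{1/2})$. We have $\la\partial_xR_l,\Phi_i\ra=o(1)$ for $l\ne i$, and this bracket vanishes by parity for $l=i$. With \eqref{mcrude}, this yields
\[
-\la\cM_l,\Phi_i\ra=\MM_{il}\dot\omega_l+o(\cR^{1/2})+O(\cR).
\]
Lastly, $2R_i\nabla_\by R_i=(c_i-\Delta)\nabla_\by R_i$. By \eqref{Gam}, \eqref{force} and \eqref{sc3},
\begin{align*}
-\la2\partial_x(RH),\Phi_i\ra&=\sum_{j\ne i}\la(c_i-\Delta)H_{ij},\nabla_\by R_i\ra+o(q)\\
&=\sum_{j\ne i}\int\nabla_\by(R_i^2)R_j+o(\cR^{1/2})=F_i^\perp+o(\cR^{1/2}).
\end{align*}
This proves \eqref{tlaw}. We also note that, by Lemma \ref{le:int}, \eqref{sc3} and \eqref{mcrude},
\begin{equation}\label{Vdot}
\dot V_{ij}=-f_{ij}\frac{\omega_{ij}}{r_{ij}}\cdot\dot\omega_{ij}+O(q^{1/3}\cR),\qquad|\dot\bF_i|\lesssim q^{2/5}\cR^{1/2}.
\end{equation}

\smallskip\noindent\emph{Second step: choice of weights.} By \eqref{Mat}, the block $\MM_{il}$ with $l\neq i$ matters only when the wave $l$ is ahead of the wave $i$ and roughly aligned with it. We construct weights that are larger for the wave ahead in this situation, and nearly equal for two waves that interact for long. For $i\ne j$, let
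\[
e_{ij}=\max\Big\{-N,\ \ -z_{ij}^2-Z_0^{-1/2}\ln\frac V{V_{ij}},\ \ 1-Z_0^{-1/2}\big(|\omega_{ij}|+(z_{ji})_+\big)\Big\}\le1 .
\]
We say that the edge $(i,j)$ is of the first, second or third type according to which expression gives the maximum. For the second type,
\[
|z_{ij}|\le\sqrt N,\qquad V_{ij}\ge e^{-N\sqrt{Z_0}}V\gtrsim q^{11/10}.
\]
For the third type, $|\omega_{ij}|+(z_{ji})_+\le(N+1)\sqrt{Z_0}$. Since $r_{ij}\ge Z_0$, this forces $z_{ij}\ge Z_0/2$.

No simple cycle has positive total weight. Indeed, such a cycle would contain no edge of the first type and at least one of the third type. The $z_{ij}$ along it could then not add up to zero. Hence
\[
h_i=\max\big\{e_{i_0i_1}+\dots+e_{i_{n-1}i_n}\ :\ n\ge0,\ i_0=i\big\}
\]
is attained on a simple path. It is Lipschitz in time and satisfies $0\le h_i\le N$ and $h_i\ge e_{ij}+h_j$. For a constant $D$ to be chosen, put $\varpi_i=Y_ie^{2Dh_i}$. We claim that
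\begin{equation}\label{wts}
q_{ij}|\varpi_i-\varpi_j|=o(\cR^{1/2}),\qquad q|\dot\varpi_i|=o\big(q\cR^{1/2}+q^{1/5}\cR\big).
\end{equation}
We have $|Y_i-Y_j|\le C_B|z_{ij}|$ and $|h_i-h_j|\le z_{ij}^2+Z_0^{-1/2}\ln(V/V_{ij})$. The first bound follows from \eqref{sc3} and $V_{ij}\ln(V/V_{ij})\le V$. For the second, \eqref{lam} and \eqref{sc2} give $|\dot Y_i|\le C_B\lambda^{-2/5}\cR^{1/2}$. For an edge of the third type, $|\dot e_{ij}|\lesssim Z_0^{-1/2}\cD^{1/2}$. For an edge of the second type, $q\lesssim q^{-1/10}q_{ij}$, so \eqref{sc3} and \eqref{Vdot} give
\[
q|\dot e_{ij}|\lesssim Z_0^{-1/2}q\,\cD^{1/2}+q^{\frac13-\frac1{10}}\cR .
\]
This proves \eqref{wts}.

Let $S=\operatorname{diag}(\varpi_i^{1/2})$. For $i\ne l$, the inequality $h_l\ge e_{li}+h_i$ and the definition of $Y$ give
\[
(\varpi_i/\varpi_l)^{1/2}\le e^{-D}\exp\big(o(1)(|\omega_{il}|+(z_{il})_+)\big).
\]
By \eqref{Mat}, $S\MM S^{-1}=\operatorname{diag}(\gamma(c_i))+O(e^{-D})+o(1)$. We fix $D$ large, independently of $B$. Then $S\MM S^{-1}$ is invertible, and its inverse is uniformly bounded and coercive. Also $\varpi_i\approx Y_i$.

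\smallskip\noindent\emph{Third step: the functional.} Let $\cV_0=\sum_{i<j}\varpi_iV_{ij}$. By \eqref{Vdot} and \eqref{wts},
\[
\dot\cV_0=-\sum_i\varpi_iF_i^\perp\cdot\dot\omega_i+o(\cR)=-SF^\perp\cdot(S\MM S^{-1})^{-1}S\MM\dot\omega+o(\cR).
\]
Insert \eqref{tlaw}, and use $|F^\perp|\lesssim q$ and $q\lambda^2=o(1)$. With $\mathbf g=(\MM^{-1})^{T}S^2F^\perp$, we obtain
\[
\dot\cV_0\ge\kappa\sum_i\varpi_i|F_i^\perp|^2-C\sum_i\varpi_i\cJ_i-\mathbf g\cdot\dot\cK-o(\cR).
\]
By \eqref{Mat}, \eqref{Vdot} and \eqref{wts}, $|\mathbf g|\le C_Bq$ and $|\dot{\mathbf g}|\le C_Bq^{1/5}\cR^{1/2}$. Hence $|\dot{\mathbf g}||\cK|\le C_Bq^{1/5}\lambda^{3/2}\cR=o(\cR)$. The function $\cV=\cV_0+\mathbf g\cdot\cK$ thus satisfies $|\cV|\le C_Bq^{1/2}$ and
\[
\dot\cV\ge\kappa\sum_i\varpi_i|F_i^\perp|^2-C\sum_i\varpi_i\cJ_i-o(\cR).
\]

\smallskip\noindent\emph{Fourth step: the forces cannot balance.} Let $\hat f_{ij}=(\varpi_i\varpi_j)^{1/4}f_{ij}$ and $\hat\bF_i=\sum_{j\ne i}\hat f_{ij}\bz_{ij}/r_{ij}$. By \eqref{wts} and \eqref{sc3},
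\[
\hat f_{ij}=\varpi_i^{1/2}f_{ij}+o(\cR^{1/2}),\qquad\hat\bF_i=(0,\varpi_i^{1/2}F_i^\perp)+o(\cR^{1/2}).
\]
Given $i\ne j$, let $\be=\bz_{ij}/r_{ij}$ and $J=\{l:\be\cdot\bz_l\ge\be\cdot\bz_i\}$. Then
\[
\sum_{l\in J}\be\cdot\hat\bF_l=\sum_{l\in J,\ n\notin J}\hat f_{ln}\frac{\be\cdot\bz_{ln}}{r_{ln}}\ge\hat f_{ij},
\]
because all the terms are nonnegative. Hence $\sum_i\varpi_iq_i^2\lesssim\sum_i\varpi_i|F_i^\perp|^2+o(\cR)$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}
We combine Lemmas \ref{le:mass} and \ref{le:trans}. Choose $C_2$ so large that $C_2\dot\cV$ absorbs the term $C\sum Y_iq_i^2$ of Lemma \ref{le:mass}. Then fix $B$ so large that the terms $Y_i\cJ_i$ are absorbed. This gives
\begin{equation}\label{lyap}
\frac d{dt}(\cF-C_2\cV)+\kappa(\cN+q^2)\le o(\cR).
\end{equation}
We have $q_{ij}^{3/2}\mu_{ij}^2\lesssim q\cG$ and $\lambda^{-1/5}\le\bar q^{1/500}$. By \eqref{sc1} and Lemma \ref{le:long},
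\[
\int_I\cR\lesssim\int_I(\cN+q^2)+\bar q^{1/500}\Big(1+\int_I\cR\Big).
\]
For $Z_0$ large, it follows that $\int_I\cR\lesssim\int_I(\cN+q^2)+\bar q^{1/500}$. Integrating \eqref{lyap} and absorbing the term $o(\cR)$, we obtain \eqref{key1}. Lemma \ref{le:long} then gives \eqref{key2}.\qed

\section{Asymptotic stability}\label{S4}

We prove Theorem \ref{th:main}(ii). Let $t^\star=\infty$. By Section \ref{S3}, $\int_0^\infty\cD<\infty$. Since $q$ is Lipschitz and square integrable, $q(t)\to0$. Thus all the distances $r_{ij}$ tend to infinity. Applying \eqref{key2} on $[t_1,t_2]$ with $t_1$ large, we see that each $c_i$ has a limit.

It is enough to consider $\beta=A\delta^{4/(4-d)}$, and we may assume that $\beta<\uc/100$. Let
\[
\psi(x)=\frac2\pi\arctan e^{\sqrt\beta x/2},\qquad W=\psi(x-\tfrac12\beta t-x_0).
\]
Then $|\psi''|\le\frac{\sqrt\beta}2\psi'$ and $|\psi'''|\le\frac\beta4\psi'$. Put $\cD_\psi=\int(|\nabla\eta|^2+\beta\eta^2)W_x$. By the Gagliardo--Nirenberg inequality,
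\[
\int|\eta|^3W_x\le\|\eta\|_{L^2}\|\eta\sqrt{W_x}\|_{L^4}^2\lesssim\delta\beta^{-(1-d/4)}\cD_\psi .
\]
The factor $\delta\beta^{-(1-d/4)}$ is small if $A$ is large. So \eqref{kato} and \eqref{Ebd} give
\begin{equation}\label{as1}
\frac d{dt}\int\eta^2W\le-\kappa\cD_\psi+C\cD .
\end{equation}
Next, write \eqref{eta} as $\partial_t\eta+\partial_x(\Delta\eta+\eta^2)=g$, with $g=-2\partial_x(U\eta)-\cE$. Integrating by parts,
\begin{align*}
\frac d{dt}\int\Big(|\nabla\eta|^2-\frac23\eta^3\Big)W={}&-\int\Big((\Delta\eta+\eta^2)^2+2|\nabla\eta_x|^2-4\eta\eta_x^2\Big)W_x+\int\eta_x^2W_{xxx}\\
&-\frac\beta2\int\Big(|\nabla\eta|^2-\frac23\eta^3\Big)W_x+2\int(\nabla\eta\cdot\nabla g-\eta^2g)W .
\end{align*}
We have $\int|\eta|\eta_x^2W_x\lesssim\delta\int(|\nabla\eta_x|^2+\eta_x^2)W_x$. Hence the first three integrals on the right are together at most $C\cD_\psi$. In the last integral, the only term with second derivatives of $\eta$ is
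\[
-4\int WU\nabla\eta\cdot\nabla\eta_x=2\int\partial_x(WU)|\nabla\eta|^2 .
\]
Since $|\partial^nU|\lesssim\sum_i\la x-z_i\ra^{-2}$, the last integral is $O(\cD)$ by \eqref{Ebd} and the Sobolev inequality.

We add a large multiple $C_3$ of \eqref{as1}. The resulting functional $\int(C_3\eta^2+|\nabla\eta|^2-\frac23\eta^3)W$ is comparable to $\int(\eta^2+|\nabla\eta|^2)W$, and its derivative is at most $C\cD$. Therefore, for all $t_1$ and $x_0$,
\[
\limsup_{t\to\infty}\|\eta(t)\|_{H^1(x>\beta t)}^2\lesssim\int(\eta^2+|\nabla\eta|^2)(t_1)\,W(t_1)+\int_{t_1}^\infty\cD .
\]
Let $x_0\to+\infty$, and then $t_1\to+\infty$. Since $\|H\|_{H^1}\lesssim\tilde q\to0$, we obtain $\|\epsilon(t)\|_{H^1(x>\beta t)}\to0$. As $\dot z_i\ge\uc/2$, it follows that $\cD(t)\to0$. Then $\bn_i\to0$ by \eqref{modeq}.\qed

\section{Absence of collision}\label{S5}

\subsection{Proof of Theorem \ref{th:nocoll}(a)}
Let $s=c_i^0-c_j^0>0$. By assumption, $\tilde\alpha+\delta^2\lesssim ks$. Hence $\delta\sqrt\tau\lesssim\sqrt k(1+s\tau)$ for all $\tau\ge0$. By Theorem \ref{th:main}(i) and the Cauchy--Schwarz inequality, for $k$ small and $t\le t^\star$,
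\begin{align*}
|z_{ij}(t)-z_{ij}^0-st|&\le C(\alpha+kst+\delta\sqrt t)\le1+\tfrac14st,\\
|\omega_{ij}(t)-\omega_{ij}^0|&\le C(\alpha+\delta\sqrt t)\le1+C\delta\sqrt{t_{ij}}+\tfrac14s(t-2t_{ij})_+ .
\end{align*}
The first line gives the stated lower bound on $z_{ij}$. It also gives
\[
(z_{ij}(t))_+\ge(z_{ij}^0)_+-1+\tfrac34s(t-2t_{ij})_+ .
\]
Therefore, if $k^{-1}\ge C$,
\[
2r_{ij}(t)\ge(z_{ij}(t))_++|\omega_{ij}(t)|\ge(z_{ij}^0)_++|\omega_{ij}^0|-2-C\delta\sqrt{t_{ij}}\ge4Z-2 .
\]
So no distance reaches $Z$, and $t^\star=\infty$.\qed

\subsection{Proof of Theorem \ref{th:nocoll}(b)}
We drop the indices $12$. Since $z^0\ge2Z$ and $|\dot z|\lesssim1$, we have $t^\star>1$ and $z\ge z^0-C$ on $[0,1]$. We work on an interval $[0,t]\subset[0,t^\star]$, with $t\ge1$, on which $z\ge1$. Let
\[
\nu(t)=\int_0^tq\,\frac zr .
\]
Since $\dot\nu\ge q/r$, the bound \eqref{unit} gives
\begin{equation}\label{nu1}
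\nu(t)\gtrsim\sup_{[0,t]}q^{6/5},\qquad\nu(1)\gtrsim e^{-2\sqrt{\bar c}\,r^0}.
\end{equation}
Lemma \ref{le:mass} with $B=0$, together with \eqref{init}, gives
\begin{equation}\label{nu2}
\|\eta(t)\|_{L^2}^2+\int_0^t\cD\lesssim\alpha^2+q(0)^{3/2}+\int_0^tq^{3/2}.
\end{equation}
By \eqref{cdot} and \eqref{force},
\begin{equation}\label{nu3}
m'(c_1)\dot c_1=|\partial_rv_{12}|\frac zr+O(\cD+q^{3/2}),\qquad
m'(c_2)\dot c_2=-|\partial_rv_{21}|\frac zr+O(\cD+q^{3/2}).
\end{equation}
Hence $\dot\mu\ge\kappa\dot\nu-C(\cD+q^{3/2})$. We have $q^{3/2}\lesssim q^{1/3}\dot\nu$, and $q(0)^{3/2}$ is much smaller than $\nu(1)$ when $Z^\star$ is large. Integrating, and using \eqref{init}, \eqref{nu2} and the assumption $\tilde\alpha\lesssim k(\sigma+\nu(1))$, we obtain, for $k$ small,
\[
\mu(t)\ge\tfrac34y(t),\qquad y=\sigma+\kappa\nu .
\]
In particular $y\lesssim1$. By \eqref{nu1} and \eqref{nu2}, $X(t):=\int_0^t\cD\lesssim\alpha^2+\nu^{5/4}$.

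Next, by \eqref{modeq}, $\dot z\ge\mu-C\cD^{1/2}\ge\frac12y-C\cD/y$. Since $\alpha^2\lesssim y(1)$ and $X\lesssim\alpha^2+y^{5/4}$,
\[
\int_1^t\frac{\cD}y\le\frac{X(t)}{y(t)}+\int_1^t\frac{X\dot y}{y^2}\lesssim1 .
\]
Consequently
\begin{equation}\label{nu4}
z(t)\ge z^0-C+\frac12\int_1^ty .
\end{equation}
For $Z^\star$ large, this gives $z>Z$. By continuity, $t^\star=\infty$ and \eqref{nu4} holds for all $t\ge1$. This proves the lower bound on $z$, and $c_1^+-c_2^+\ge\frac34y(1)>0$.

It remains to improve $\delta$. Let $\nu_*=e^{-\frac25\sqrt{\uc}z^0}$. By \eqref{nu4}, $\tilde q\lesssim\nu_*^2$ at all times. Suppose that $\nu$ reaches $\nu_*$ at some time $t_0$, necessarily larger than $1$. Then \eqref{nu4} gives $q(t)\lesssim\nu_*^2e^{-\kappa\nu_*(t-t_0)}$ for $t\ge t_0$. So $\nu(\infty)\lesssim\nu_*$ in all cases. By \eqref{nu2}, \eqref{nu3} and \eqref{energy},
\[
\|\epsilon(t)\|_{H^1}^2+\int_0^\infty\cD+|c_i(t)-c_i(0)|\lesssim\alpha^2+\nu_* .
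\]
The conclusions of Theorem \ref{th:main} follow as before with $\delta=\alpha+\nu_*^{1/2}$.\qed

\section{Existence of collisions}\label{S6}

We prove Theorem \ref{th:coll}. Let $N=2$ and $[\uc,\bar c]=[\frac12,2]$. We apply Theorem \ref{th:main} with $Z=Z_1$, where $Z_1\ge Z^\star$ is a large constant, and we set $\sigma_0=e^{-Z_1}$. Consider the data
\begin{equation}\label{family}
u(0)=Q_{1+s}(\cdot-\bz_1^0)+Q_{1-s}(\cdot-\bz_2^0),\qquad|s|\le\sigma_0/2,\qquad r_{12}^0\ge2Z_1 .
\end{equation}
Here $\epsilon(0)=0$. Up to time $t^\star$, the speeds $c_i(t)$ are as close to $1$ as we wish, if $Z_1$ is large.

\smallskip\noindent\emph{First step: an energy inequality.} For $c$ close to $1$, let $S_c=E+\frac c2M$. The quantity $\Xi_c=2S_c(Q_c)-S_c(u)$ is conserved. We have
\[
\partial_bS_c(Q_b)=(c-b)m'(b),\qquad S_c(R)=S_c(R_1)+S_c(R_2)-V+(c-c_{12})\la R_1,R_2\ra .
\]
Using \eqref{orth}, we obtain
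\begin{align*}
\Xi_c={}&\sum_i\int_c^{c_i}(b-c)m'(b)\,db+V-\frac12\int\big(|\nabla\epsilon|^2+c\epsilon^2-2R\epsilon^2\big)\\
&+O\big(\tilde q\,|c-c_{12}|+\tilde q\,\|\epsilon\|_{H^1}+\|\epsilon\|_{H^1}^3\big).
\end{align*}
The quadratic form in $\epsilon$ is comparable to $\|\epsilon\|_{H^1}^2$. This follows from \eqref{coer}, \eqref{orth} and a partition of unity, as in \cite[Lemma 4]{MMT}. Since $V\approx q$ and $\tilde q^2$ is much smaller than $q$,
\[
\kappa\Big(\sum_i(c_i-c)^2+q\Big)-C\|\epsilon\|_{H^1}^2\le\Xi_c\le C\Big(\sum_i(c_i-c)^2+q\Big)-\kappa\|\epsilon\|_{H^1}^2 .
\]
We compare the times $0$ and $t$, first with $c=c_1(t)$ and then with $c=1$. This gives
\begin{gather}
q(0)+\|\epsilon(t)\|_{H^1}^2\lesssim\mu_{12}(t)^2+q(t),\label{en1}\\
q(t)\lesssim\|\epsilon(t)\|_{H^1}^2+s^2+q(0).\label{en2}
\end{gather}
If $t^\star=\infty$, then $q(t)\to0$ by Theorem \ref{th:main}(ii). So \eqref{en1} implies
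\begin{equation}\label{gap}
c_1^+\ne c_2^+ .
\end{equation}

\smallskip\noindent\emph{Second step: a collision implies \eqref{exit}.} Suppose that $t^\star<\infty$. Then $q(t^\star)\ge e^{-\frac32Z_1}$, while $s^2+q(0)\lesssim e^{-\frac74Z_1}$. By \eqref{en2}, $\|\epsilon(t^\star)\|_{H^1}\gtrsim e^{-\frac34Z_1}$.

Let $R'$ be a sum of two waves as in \eqref{exit}, with $\|u(t^\star)-R'\|_{H^1}\le\|\epsilon(t^\star)\|_{H^1}$. Then $\|R(t^\star)-R'\|_{H^1}\lesssim e^{-\theta Z_1}$. For $Z_1$ large, the parameters of $R'$ are close to those of $R(t^\star)$, up to their order. Otherwise, we take a sequence of counterexamples with $Z_1\to\infty$ and pass to the weak limit around each center $\bz_i(t^\star)$. Each of the two limits contains a wave of $R'$, and not the same one. So each contains exactly one, and the parameters converge, a contradiction. The uniqueness in Lemma \ref{le:mod} now gives $\|\epsilon(t^\star)\|_{H^1}\lesssim\|u(t^\star)-R'\|_{H^1}$. This proves \eqref{exit} at $t=t^\star$, with $\delta_0=\kappa e^{-\frac34Z_1}$.

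\smallskip\noindent\emph{Third step: proof of (i).} The solution is invariant under $\by\mapsto-\by$, which exchanges the two waves. By uniqueness of the decomposition, $c_1(t)=c_2(t)$. This is incompatible with \eqref{gap}, so $t^\star<\infty$.

\smallskip\noindent\emph{Fourth step: proof of (ii).} Fix $\sigma\in(0,\sigma_0)$ and $Z>0$. We consider \eqref{family} with $|s|\le\sigma/2$ and $\bz_1^0-\bz_2^0=(Z,\omega)$. All these data lie within $C\sigma$ of the one with $s=\sigma/2$. For $|\omega|$ large enough, Theorem \ref{th:nocoll}(a) applies to $s=\pm\sigma/2$, with a distance parameter large in terms of $\sigma$. For these two values, there is no collision, and $\mu^+(s):=c_1^+-c_2^+$ has the sign of $s$.

Suppose that no value of $s$ leads to a collision. By \eqref{gap}, $\mu^+$ never vanishes. We claim that the set $\{\mu^+>0\}$ is open in $[-\frac\sigma2,\frac\sigma2]$. Let $\mu^+(s_0)>0$. Then $z_{12}(t)\to+\infty$. By \eqref{en1}, at some large time $t_0$,
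\[
z_{12}(t_0)>2Z_1,\qquad\|\epsilon(t_0)\|_{H^1}^2\le C\mu_{12}(t_0)^2<k\mu_{12}(t_0),\qquad\|\epsilon(t_0)\|_{H^1}<\alpha^\star .
\]
Here we used that $\mu_{12}$ and $\epsilon$ are small for $Z_1$ large. By continuity of the flow and of the decomposition, the strict inequalities persist for $s$ near $s_0$. We apply Theorem \ref{th:nocoll}(b) from time $t_0$. By \eqref{orth}, $\tilde\alpha=\|\epsilon(t_0)\|_{H^1}^2$. We obtain $\mu^+(s)>0$, as claimed.

Exchanging the labels, the set $\{\mu^+<0\}$ is open as well. Both sets are nonempty and they cover the interval, which is impossible. So some value of $s$ leads to a collision, and the second step concludes the proof.\qed

\appendix

\section{Proof of Proposition \ref{pr:lin}}\label{A}

By scaling, we take $c=1$ and $a=1/100$. Let $X^s$ be the complex space with norm $\|\cdot\|_s$. Put $\cA=\partial_xL=\cA_0-2\partial_x(Q\,\cdot)$. The operator $\cA_0$ multiplies $e^{\nu x+i\bk\cdot\by}$ by $p(\nu,\bk)=\nu(1+|\bk|^2-\nu^2)$, and
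\begin{equation}\label{symb}
\operatorname{Re}p(b+i\xi,\bk)=b\,(1-b^2+3\xi^2+|\bk|^2).
\end{equation}
The spaces $X^s$ correspond to the line $\operatorname{Re}\nu=-a$.

\smallskip\noindent\emph{First step: the semigroup.} By \eqref{symb}, $e^{t\cA_0}$ has norm at most $e^{-at/2}$ on $X^s$, and norm $O(t^{-1/2})$ from $X^s$ to $X^{s+1}$ for $t\le1$. By Duhamel's formula, $\cA$ generates a strongly continuous semigroup on each $X^s$, with the same smoothing property. The map $w\mapsto\partial_x(Qw)$ is compact from $X^1$ to $X^{-1}$. Hence
\[
e^{t\cA}-e^{t\cA_0}=-2\int_0^te^{(t-\tau)\cA_0}\partial_x\big(Qe^{\tau\cA}\,\cdot\big)\,d\tau
\]
is compact on $X^0$, and the semigroup is quasi-compact. By \cite[Theorem V.3.7]{EN}, the spectrum of $\cA$ in $\{\operatorname{Re}\zeta\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Moreover, the semigroup decays exponentially on the complementary spectral subspace.

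\smallskip\noindent\emph{Second step: the eigenvalues.} Let $\cA f=\zeta f$, with $f\in X^0$ and $\operatorname{Re}\zeta\ge0$. By smoothing, $f\in X^s$ for all $s$. So $h=2Qf$ and all its derivatives are $O(e^{-|\bx|/2})$. Write $\hat h(\nu,\bk)=\int e^{-\nu x-i\bk\cdot\by}h$. On the line $\operatorname{Re}\nu=-a$,
\begin{equation}\label{res}
\hat f=\frac{\nu\hat h}{p-\zeta}.
\end{equation}

Suppose that $\operatorname{Re}\zeta>0$. By \eqref{symb}, we may shift the line to $\operatorname{Re}\nu=0$, so $f\in H^\infty$. The number $\zeta\la f,Lf\ra=\la\partial_xLf,Lf\ra$ is purely imaginary, hence $\la f,Lf\ra=0$. Also $\zeta\la f,Q\ra=-\la f,L\partial_xQ\ra=0$. By \eqref{coer}, $f\in\ker L$, and so $f=0$.

Suppose that $\zeta=i\tau$ with $\tau\ne0$ real. Define $f_\varepsilon$ by \eqref{res} with $\zeta=i\tau+\varepsilon$, $\varepsilon>0$. Then $f_\varepsilon\in L^2$, and $f_\varepsilon\to f$ in $X^0$ as $\varepsilon\to0$. Let $\wp(\xi,\bk)=\xi(1+\xi^2+|\bk|^2)$, and let $\xi_0(\bk)$ be the real root of $\wp=\tau$. It has the sign of $\tau$. Since $\la f,h\ra=2\int Q|f|^2$ is real, Plancherel's theorem gives
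\[
0=\lim_{\varepsilon\to0}\operatorname{Im}\iint\frac{\xi\,|\hat h(i\xi,\bk)|^2}{\wp-\tau+i\varepsilon}\,d\xi\,d\bk
=-\pi\int\frac{\xi_0\,|\hat h(i\xi_0,\bk)|^2}{\partial_\xi\wp(\xi_0,\bk)}\,d\bk .
\]
The limit is justified by $\partial_\xi\wp\ge1$ and the rapid decay of $\hat h$. Hence $\hat h(i\xi_0(\bk),\bk)=0$. Now
\[
p-i\tau=(\nu-i\xi_0)\big(1+|\bk|^2+\xi_0^2-i\xi_0\nu-\nu^2\big),
\]
and the last factor has real part at least $1-a^2$ for $|\operatorname{Re}\nu|\le a$. So the right-hand side of \eqref{res} is holomorphic in this strip. We shift the line to $\operatorname{Re}\nu=a$, where $|p-i\tau|\ge a/2$. This shows that $e^{ax}f$ and $e^{-ax}f$ both belong to $H^\infty$.

We apply Theorem \ref{th:liouville} to the real and imaginary parts of $e^{i\tau t}f$. For $d=3$, we first subtract an element of $\cZ$ to meet the orthogonality conditions. This is possible because $\la\Lambda Q,Q^2\ra\ne0$ and $\cA\cZ\subset\cZ$. We find that $f$ lies in the complex span of $\cZ$. Since $\cA^2=0$ on $\cZ$, we get $f=0$.

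Suppose that $\zeta=0$. The operator $\partial_x$ is injective on $X^0$, so $Lf=0$. Then $f=(1-\Delta)^{-1}h\in H^2$, and $f\in\operatorname{span}\nabla Q$. Next, let $\cA f=b_0\Lambda Q+b_1\partial_xQ+\mathbf b\cdot\nabla_\by Q$. Pair this identity with $Q$ and with $\int_{-\infty}^x\nabla_\by Q$. These functions belong to the dual of $X^0$ and are annihilated by $L\partial_x$. We obtain $b_0m'(1)=0$ and $\gamma(1)\mathbf b=0$, with $\gamma$ as in \eqref{Mat}. Since $\cA\Lambda Q=-\partial_xQ$, it follows that $f\in\cZ$. So the generalized kernel is exactly $\cZ$.

\smallskip\noindent\emph{Third step: the quadratic form.} Let $\Pi$ be the spectral projection with kernel $\cZ$. It commutes with the semigroup, and $1-\Pi$ maps $X^{-1}$ boundedly to $\cZ$, by smoothing. By the first two steps,
\[
\|e^{t\cA}\Pi w\|_0\lesssim e^{-\kappa t}\min\big(\|w\|_0,\ (1+t^{-1/2})\|w\|_{-1}\big).
\]
If $\partial_tw-\cA w-g\in\cZ$, then $\partial_t\Pi w=\cA\Pi w+\Pi g$. The last estimate and \eqref{symb} give, respectively,
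\begin{gather*}
\frac d{dt}\int_0^\infty\|e^{\tau\cA}\Pi w\|_0^2\,d\tau\le-\frac12\|\Pi w\|_0^2+C\|g\|_{-1}^2,\\
\frac d{dt}\|\Pi w\|_0^2\le-\kappa\|\Pi w\|_1^2+C\|\Pi w\|_0^2+C\|g\|_{-1}^2 .
\end{gather*}
The pairing of $\cZ$ with $\operatorname{span}(Q,\nabla Q)$ is nondegenerate, so
\[
\|w\|_1\lesssim\|\Pi w\|_1+|\la w,Q\ra|+|\la w,\nabla Q\ra| .
\]
We take for $\cB_1$ a suitable positive combination of $\int_0^\infty\|e^{\tau\cA}\Pi w\|_0^2\,d\tau$ and $\|\Pi w\|_0^2$.\qed

\section{Proof of Lemma \ref{le:int}}\label{B}

(i) We have $s_i+s_j\ge r_{ij}$, hence $\max(s_i,s_j)\ge r_{ij}/2$. The asymptotics of $Q$ give
\[
|\partial^n(R_iR_j)|\lesssim q_{ij}\,e^{-\frac12\sqrt{\uc}(s_i+s_j-r_{ij})}\la\min(s_i,s_j)\ra^{-1/2}.
\]
Take $\kappa=\sqrt{\uc}/10$ in the definition of $\Gamma_{ij}$. Then $\Gamma_{ij}(\bx')\lesssim\Gamma_{ij}(\bx)e^{3\kappa|\bx-\bx'|}$. The kernel of $(c_{ij}-\Delta)^{-1}$ is integrable against $e^{3\kappa|\cdot|}$, so this operator preserves the bound by $\Gamma_{ij}$. For derivatives in the speeds, we use $|\partial^n\Lambda R_i|\lesssim\la s_i\ra R_i$ and $\la s_i\ra\lesssim r_{ij}\la s_i+s_j-r_{ij}\ra$. The last factor is absorbed by the spare exponential decay.

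(ii) By (i), $v_{ij}$ and its derivatives in the centers are $O(\int R_i\Gamma_{ij})=O(q_{ij})$. Integrating over the unit ball around $\bz_i$ gives $v_{ij}\gtrsim Q_{c_j}(r_{ij}\be_1)$. By rotation and reflection, with $r=r_{ij}$,
\[
-\partial_rv_{ij}=\int_{x>0}|\partial_x(Q_{c_i}^2)|\,\big(Q_{c_j}(r-x,\by)-Q_{c_j}(r+x,\by)\big)\,d\bx .
\]
The integrand is nonnegative. On the ball $|\bx-\be_1|\le\frac12$, the asymptotics of $Q$ show that it is at least $\kappa Q_{c_j}(r\be_1)$ for $r$ large. Since $Q_{c_i}(r\be_1)+Q_{c_j}(r\be_1)\approx q_{ij}$, we get $V_{ij}\approx f_{ij}\approx q_{ij}$. Finally, $R_i^2=(c_i-\Delta)R_i$ implies $v_{ij}-v_{ji}=\mu_{ij}\la R_i,R_j\ra$. Differentiating this identity in $r$ gives \eqref{force}.\qed

\end{document}
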